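\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\Kr}{\mathcal{K}}

\begin{document}

\title{Exact steady states and search times of anisotropic Brownian particles under resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the resetting problem for an anisotropic Brownian particle at arbitrary shape asymmetry, in two and three dimensions. Its steady state under complete resetting was previously known for one coordinate in the plane, to first order in the asymmetry. We obtain the full spatial density as a convergent series and find that its decay length is the same in all directions. When only the position is reset, the steady state had been reported to be that of a sphere. We show that this fails for every anisotropic particle, and that in the plane the steady state determines all three diffusivities. When only the orientation is reset, we find the exact large-deviation function of the displacement. We then solve the first-passage problem, exactly for a flat wall and asymptotically for a small target. If the particle is reset to its best orientation, it reaches the wall sooner than a sphere of equal mean diffusivity at every resetting rate. If its orientation is left in equilibrium, no resetting rate lets it match the optimally reset sphere.
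\end{abstract}

\maketitle

\section{Introduction}

Colloidal rods, platelets and most macromolecules diffuse faster along some of their axes than along others. As these axes rotate at random, the motion crosses over from anisotropic to isotropic diffusion. The theory goes back to Perrin \cite{perrin}, and the crossover has been followed directly for single ellipsoids \cite{han}. The characteristic function of the free motion is known in terms of Mathieu functions in the plane \cite{munk,mayer} and of spheroidal functions for rods in space \cite{kurzthaler}.

Stochastic resetting returns a particle to its initial state at a rate $r$ \cite{em,review}, and can be realised with optical tweezers \cite{tal}. For a sphere of diffusivity $\bar D$ it produces a steady state in which each coordinate has a Laplace distribution. It also makes the mean time to reach a wall at distance $L$ finite \cite{em},
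\begin{equation}\label{eq:sphere}
T_{\rm sph}(r)=\frac{e^{L\sqrt{r/\bar D}}-1}{r},\qquad
\min_r T_{\rm sph}=\gamma\frac{L^2}{\bar D},\qquad
\gamma=\min_{z>0}\frac{e^z-1}{z^2}=1.544\ldots
\end{equation}

Chaki, Olsen and L\"owen \cite{chaki} combined the two subjects for a particle in the plane, resetting its position, its orientation, or both. They derived the second moments for each scheme. For complete resetting they found the steady state of one coordinate to first order in the asymmetry. For translational resetting they concluded that the steady state does not depend on the asymmetry, and for orientational resetting they gave a Gaussian late-time form. First passage and three dimensions were left open. A later extension to self-propelled particles \cite{ghosh} also uses moments and perturbation theory, and draws the same conclusion about translational resetting.

Several related problems have been treated. Resetting has been studied for discretely switching diffusivities \cite{bressloff}, for a diffusivity equal to a squared Brownian motion \cite{santra}, and for active particles with isotropic translational diffusion \cite{baouche1,baouche2}. Without resetting, the search time of an anisotropic particle has been analysed in a bounded planar domain \cite{levernier}, and fluctuations of the diffusivity are known to slow down typical searches while speeding up the fastest ones \cite{sposini}. We are not aware of an exact steady state or search time for an anisotropic particle under resetting.

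Here we derive both, without any expansion in the asymmetry and including triaxial bodies. The solution corrects the conclusion of Ref.~\cite{chaki} on translational resetting. It also decides whether asymmetry helps a search. We show that for every anisotropic particle, every $r$ and every $L$,
\begin{equation}\label{eq:main}
\min_{\bm u_0}T_{\rm c}(r|\bm u_0)<T_{\rm sph}(r),\qquad\qquad
\ov{T_{\rm tr}}(r)>\min_{r'}T_{\rm sph}(r').
\end{equation}
Here $T_{\rm c}$ is the mean time to reach the wall under complete resetting to the orientation $\bm u_0$, and $\ov{T_{\rm tr}}$ is the mean time under translational resetting with a uniformly random initial orientation. The sphere has the same long-time diffusivity as the particle.

Section \ref{sec:theory} sets up the model and a mode expansion. Sections \ref{sec:c}, \ref{sec:tr} and \ref{sec:or} apply it to complete, translational and orientational resetting. First passage is the subject of Sec.~\ref{sec:fp}, and Sec.~\ref{sec:disc} discusses the results and their limits.

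\section{General theory}\label{sec:theory}

\subsection{Diffusion of an anisotropic particle}

Consider a rigid particle in $d=2$ or $3$ dimensions, with centre $\bm x(t)$ and orientation matrix $R(t)$. It starts at the origin and moves according to
\begin{equation}
\dot{\bm x}=R(t)\sqrt{2\mathbb D}\,\bm\eta(t),
\end{equation}
where $\bm\eta$ is a unit white noise and $R(t)$ performs rotational diffusion independently of $\bm\eta$. The body-frame tensor $\mathbb D$ is positive definite, with extreme eigenvalues $D_{\min}$ and $D_{\max}$. We call the particle anisotropic if $D_{\min}<D_{\max}$. The model covers any planar body tracked at its centre of diffusion, and any three-dimensional body with a centre of inversion.

Fix a laboratory direction $\bm e$. Seen from the particle, it is a unit vector $\bm u(t)=R^{\rm T}(t)\bm e$ with initial value $\bm u_0$. This vector diffuses on the unit circle or sphere with generator
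\begin{equation}
\Lr=D_\theta\partial_\theta^2\quad(d=2),\qquad
\Lr=\sum_{ij}D^{\rm rot}_{ij}J_iJ_j,\quad \bm J=\bm u\times\nabla_{\bm u}\quad(d=3),
\end{equation}
where $D_\theta>0$ and $D^{\rm rot}$ is positive definite. The operator $\Lr$ is elliptic and symmetric, annihilates constants, and preserves the degree $\ell$ of a spherical harmonic. An overline denotes the uniform average over orientations, and $\langle\cdot\rangle$ the average over the noise.

The diffusivity along $\bm e$ is $D(\bm u)=\bm u\cdot\mathbb D\bm u$. Its arithmetic and harmonic means are
\begin{equation}
\bar D=\frac{\operatorname{tr}\mathbb D}{d},\qquad D_H=\Big(\ov{1/D}\Big)^{-1},
\end{equation}
and $D_H<\bar D$ for any anisotropic particle. In the plane, $D=\bar D+\frac12\Delta D\cos2\theta$ with $\Delta D=D_\parallel-D_\perp>0$, and $D_H=\sqrt{D_\parallel D_\perp}$. We write $\varepsilon=\Delta D/\bar D$.

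Given the orientational path, $x=\bm e\cdot\bm x$ is a Brownian motion of variance $2A(t)$, where $A(t)=\int_0^tD(\bm u(t'))\,dt'$. This is the subordination used for diffusing diffusivities \cite{chechkin}. The free characteristic function at $\bm k=k\bm e$ is therefore $\langle e^{-k^2A(t)}\rangle$. By the Feynman--Kac formula its Laplace transform is
\begin{equation}\label{eq:FK}
U(k,s|\bm u_0)=\big[(s-\Lr+k^2D)^{-1}1\big](\bm u_0).
\end{equation}

\subsection{Spatial modes}

The known solutions of the free problem diagonalise $\Lr-k^2D$ at fixed $k$, which leaves a Fourier integral with no closed form. Resetting singles out a value of $s$, so we diagonalise at fixed $s>0$ instead:
\begin{equation}\label{eq:eig}
(s-\Lr)\phi_n=\kappa_n^2D\phi_n,\qquad \ov{D\phi_n\phi_m}=\delta_{nm}.
\end{equation}
The operator $M=D^{-1}(s-\Lr)$ is positive, elliptic and self-adjoint with weight $D$. By standard elliptic theory on a compact manifold, the $\phi_n$ are complete, $0<\kappa_0<\kappa_1\le\cdots$, and $\phi_0>0$. The $\kappa_n$ grow as a power of $n$, the $\phi_n$ and their derivatives are bounded by powers of $\kappa_n$, and the coefficients of a smooth function decay faster than any power. This justifies the termwise operations below.

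We expand the constant function as $1=\sum_nc_n(\bm u)$, with
\begin{equation}\label{eq:cw}
c_n(\bm u)=\ov{D\phi_n}\;\phi_n(\bm u),\qquad w_n=\ov{c_n}.
\end{equation}
The modes can be taken even or odd under $\bm u\to-\bm u$, and odd modes have $c_n=0$. Since $s-\Lr+k^2D=D(M+k^2)$ and $M1=s/D$, Eq.~\eqref{eq:FK} becomes
\begin{equation}\label{eq:U}
sU(k,s|\bm u_0)=\sum_nc_n(\bm u_0)\frac{\kappa_n^2}{\kappa_n^2+k^2}.
\end{equation}

Averaging Eq.~\eqref{eq:eig} gives $s\ov{\phi_n}=\kappa_n^2\ov{D\phi_n}$, and hence
\begin{equation}\label{eq:pos}
\frac{sw_n}{\kappa_n^2}=\ov{Dc_n}=\big(\ov{D\phi_n}\big)^2\ge0,\qquad w_0>0.
\end{equation}
For every integer $j$ we also have
\begin{equation}\label{eq:Mj}
\sum_nc_n\kappa_n^{2j}=M^j1,\qquad M^{-1}g=(s-\Lr)^{-1}(Dg).
\end{equation}
Averaging the cases $j=0,-1,1$ yields three sum rules,
\begin{equation}\label{eq:sum}
\sum_nw_n=1,\qquad\sum_n\frac{w_n}{\kappa_n^2}=\frac{\bar D}{s},\qquad\sum_nw_n\kappa_n^2=\frac{s}{D_H}.
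\end{equation}
The $w_n$ thus form a probability distribution. If it were concentrated on one value of $\kappa$, the sum rules would force $D_H=\bar D$. For an anisotropic particle, \emph{at least two distinct $\kappa_n$ carry positive weight}. The second sum rule then gives
\begin{equation}\label{eq:k0}
\kappa_0<\sqrt{s/\bar D}.
\end{equation}

In the plane, Eq.~\eqref{eq:eig} is Mathieu's equation $\phi''+(a-2q\cos2\theta)\phi=0$. Only its even $\pi$-periodic solutions ${\rm ce}_{2n}$, with characteristic values $a_{2n}(q)$ \cite{dlmf}, have $c_n\neq0$. Labelling just these by $n$, we have
\begin{equation}\label{eq:mathieu}
\bar D\kappa_n^2=s+D_\theta\,a_{2n}(q_n),\qquad q_n=-\frac{\kappa_n^2\Delta D}{4D_\theta},\qquad
c_n(\theta)=\frac{\ov{D\,{\rm ce}_{2n}}}{\ov{D\,{\rm ce}_{2n}^2}}\,{\rm ce}_{2n}(\theta,q_n).
\end{equation}
The first equation has exactly one positive root $\kappa_n$. Indeed, $\bar D\kappa^2-D_\theta a_{2n}$ is an eigenvalue of $\Lr+\kappa^2D$, so it increases from $-4n^2D_\theta$ with slope at least $D_\perp$ in $\kappa^2$. For a body of revolution in space, Eq.~\eqref{eq:eig} reduces to the spheroidal wave equation. For a triaxial body it is a block-tridiagonal problem in the even spherical harmonics. Except in Sec.~\ref{sec:or}, all modes are taken at $s=r$.

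\section{Complete resetting}\label{sec:c}

When position and orientation are both reset, the steady state is the free propagator averaged over the exponentially distributed time since the last reset \cite{review,chaki}. Its Fourier transform is $rU(k,r|\bm u_0)$. Inverting Eq.~\eqref{eq:U} gives the marginal density
\begin{equation}\label{eq:Pc1}
P_{\rm c}(x|\bm u_0)=\sum_nc_n(\bm u_0)\,\frac{\kappa_n}{2}e^{-\kappa_n|x|}.
\end{equation}

As a check, let $d=2$ and $\varepsilon\to0$. Then $\kappa_n^2=(r+4n^2D_\theta)/\bar D+O(\varepsilon^2)$, and only two modes contribute at first order. Equation~\eqref{eq:Mj} with $j=0,1$ fixes $c_1\simeq1-c_0\simeq-\varepsilon r\cos(2\theta_0)/(8D_\theta)$. This reproduces the perturbative steady state of Ref.~\cite{chaki}.

\subsection{Full spatial density}

Let the reset orientation be $R=1$, so that the $d$-dimensional density has the transform
\begin{equation}\label{eq:Pk}
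\hat P_{\rm c}(\bm k)=\sum_nc_n(\hat{\bm k})\frac{\kappa_n^2}{\kappa_n^2+k^2},\qquad\hat{\bm k}=\bm k/k.
\end{equation}
The individual terms are in general discontinuous at $\bm k=0$ and have algebraic tails in space. We now show that these tails cancel.

Let $c_{n\ell}$ be the component of $c_n$ of harmonic degree $\ell$, which is nonzero only for even $\ell=2m$. Multiplication by $D$ raises the degree by at most two, and $(r-\Lr)^{-1}$ preserves it. Hence $M^{-j}1$ has degree at most $2j$, and Eq.~\eqref{eq:Mj} implies
\begin{equation}\label{eq:cancel}
\sum_nc_{n,2m}\,\kappa_n^{-2j}=0\qquad(0\le j<m).
\end{equation}
We insert the identity
\[
\frac{\kappa^2}{\kappa^2+k^2}=\sum_{j=0}^{m-1}\Big(-\frac{k^2}{\kappa^2}\Big)^j+\Big(-\frac{k^2}{\kappa^2}\Big)^m\frac{\kappa^2}{\kappa^2+k^2}
\]
into the degree-$\ell$ part of Eq.~\eqref{eq:Pk}. The finite sum drops out by Eq.~\eqref{eq:cancel}, leaving
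\begin{equation}\label{eq:Pkl}
\sum_n(-1)^m\kappa_n^{-\ell}\,\big[k^\ell c_{n\ell}(\hat{\bm k})\big]\,\frac{\kappa_n^2}{\kappa_n^2+k^2}.
\end{equation}
The bracket is a homogeneous harmonic polynomial $Y(\bm k)$, which acts in real space as $(-1)^mY(\nabla)$. Put $\rho=|\bm x|$ and $\nu=d/2-1$, and define
\begin{equation}
G_\ell(\kappa,\rho)=\frac{\kappa^2}{(2\pi)^{d/2}}\Big(\frac{\kappa}{\rho}\Big)^{\nu}K_{\ell+\nu}(\kappa\rho),
\end{equation}
with $K_\nu$ the modified Bessel function. The function $G_0$ is the inverse transform of $\kappa^2/(\kappa^2+k^2)$, that is, the steady state of a sphere. Hobson's formula states that $Y(\nabla)F(\rho)=Y(\bm x)(\rho^{-1}\partial_\rho)^\ell F$ \cite{hobson}. Together with $(z^{-1}\partial_z)^\ell[z^{-\nu}K_\nu(z)]=(-1)^\ell z^{-\nu-\ell}K_{\nu+\ell}(z)$, it gives $Y(\nabla)G_0=\kappa^\ell Y(\hat{\bm x})G_\ell$ for even $\ell$. The Fourier transform preserves harmonic degree, so for $\rho>0$ we arrive at
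\begin{equation}\label{eq:Pc}
P_{\rm c}(\bm x)=\sum_{\ell\ {\rm even}}\ \sum_nc_{n\ell}(\hat{\bm x})\,G_\ell(\kappa_n,\rho),
\end{equation}
where the sum over $n$ is performed first.

The outer sum converges because $P_{\rm c}$ is smooth away from the origin. To see this, note that $P_{\rm c}(R^{\rm T}(\bm y-\bm x))$ is the steady density at $\bm y$ for resetting to $(\bm x,R)$. As a function of $(\bm x,R)$, with $\bm x\ne\bm y$, it solves the backward equation of the free motion with killing rate $r$, and this equation is elliptic.

In the plane, with the Mathieu series $c_n(\theta)=\sum_mC_{nm}\cos2m\theta$ and polar angle $\varphi$, the result reads
\begin{equation}
P_{\rm c}(\rho,\varphi|\theta_0)=\frac1{2\pi}\sum_{m\ge0}\cos[2m(\varphi-\theta_0)]\sum_{n\ge0}C_{nm}\kappa_n^2K_{2m}(\kappa_n\rho).
\end{equation}

\subsection{Tails}

As $\rho\to\infty$, the ratio $G_\ell(\kappa_n,\rho)/G_0(\kappa_0,\rho)$ tends to $1$ for $n=0$ and to $0$ otherwise. By dominated convergence, each harmonic of $P_{\rm c}/G_0(\kappa_0,\rho)$ tends to $c_{0\ell}$.

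The backward equation just mentioned is invariant under translations of $\bm x$. Harnack's inequality and the interior gradient estimate for its positive solutions \cite{gt} therefore hold with constants independent of $\rho$, for large $\rho$. They bound $P_{\rm c}$ and its angular derivatives by a constant times its angular mean. The angular profiles are thus equicontinuous, and convergence of all harmonics implies uniform convergence:
\begin{equation}\label{eq:tail}
P_{\rm c}(\bm x)=\big[c_0(\hat{\bm x})+o(1)\big]\,G_0(\kappa_0,\rho),\qquad\rho\to\infty.
\end{equation}

Although the second moments are anisotropic, the decay length $1/\kappa_0$ is the same in all directions. By Eq.~\eqref{eq:k0} it exceeds that of the sphere, even along the slowest axis. The reset orientation survives only in the positive prefactor $c_0(\hat{\bm x})$. Physically, a particle that travels far has had time to rotate. This change of decay length is absent from the first-order theory.

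\section{Translational resetting}\label{sec:tr}

Now let only the position be reset. The orientation is then independent of the resetting times. At late times, its value at the last reset is uniformly distributed and independent of the time elapsed since. The steady state is therefore the orientational average of the one in Sec.~\ref{sec:c}:
\begin{equation}\label{eq:Ptr}
P_{\rm tr}(\bm x)=\sum_nw_nG_0(\kappa_n,\rho),\qquad
P_{\rm tr}(x)=\sum_nw_n\frac{\kappa_n}{2}e^{-\kappa_n|x|}.
\end{equation}
This is a mixture of steady states of spheres, with nonnegative weights. Distinct exponentials are linearly independent, and an anisotropic particle has at least two of them. \emph{The marginal density is a Laplace distribution if and only if the particle is isotropic.} By Eq.~\eqref{eq:k0}, its ratio to the Laplace form proposed in Ref.~\cite{chaki} grows exponentially with $|x|$.

The sum rules \eqref{eq:sum} give the variance and the slope at the cusp,
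\begin{equation}\label{eq:cusp}
\langle x^2\rangle=\frac{2\bar D}{r},\qquad P_{\rm tr}'(0^+)=-\frac{r}{2D_H}.
\end{equation}
The variance agrees with Ref.~\cite{chaki}. It is the same as for a sphere, so second moments cannot detect the asymmetry. The fourth moment follows from Eq.~\eqref{eq:Mj} as $\langle x^4\rangle=24\,\ov{M^{-2}1}=(24/r)\,\ov{D(r-\Lr)^{-1}D}$. In the plane this gives the kurtosis
\begin{equation}\label{eq:kurt}
\frac{\langle x^4\rangle}{\langle x^2\rangle^2}=6+\frac{3\varepsilon^2}{4}\,\frac{r}{r+4D_\theta}.
\end{equation}
The excess over the Laplace value $6$ is the stationary counterpart of the transient non-Gaussianity of a free ellipsoid \cite{han}.

In the plane, the variance fixes $D_\parallel+D_\perp$ and the cusp fixes $D_\parallel D_\perp$. The kurtosis then fixes $D_\theta$. The steady state of a single coordinate at one known rate thus determines all three diffusivities of an anisotropic particle, with no observation of its orientation.

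\section{Orientational resetting}\label{sec:or}

If only the orientation is reset, to $R=1$, there is no steady state. We study $Z_r(\bm p,t)=\langle e^{\bm p\cdot\bm x(t)}\rangle$ with the renewal method for large deviations \cite{meylahn,harris}. Conditioning on the first reset gives
\begin{equation}\label{eq:ren}
Z_r(\bm p,t)=e^{-rt}Z_0(\bm p,t)+r\int_0^td\tau\,e^{-r\tau}Z_0(\bm p,\tau)Z_r(\bm p,t-\tau).
\end{equation}
The free function $Z_0=\langle e^{p^2A(t)}\rangle$ is asymptotic to a positive multiple of $e^{\Lambda(p)t}$, where $\Lambda(p)\geq 0$ is the largest eigenvalue of $\Lr+p^2D$. Its Laplace transform $\tilde Z_0(\bm p,s)$ therefore decreases from $\infty$ to $0$ on $s>\Lambda(p)$, where it is given by Eq.~\eqref{eq:U} with $k^2=-p^2$. Hence there is exactly one $\lambda(\bm p)>\Lambda(p)-r$ with $r\tilde Z_0(\bm p,r+\lambda)=1$. Explicitly,
\begin{equation}\label{eq:lambda}
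r+\lambda=r\sum_nc_n(\hat{\bm p})\frac{\kappa_n^2}{\kappa_n^2-p^2}\bigg|_{s=r+\lambda}.
\end{equation}

After multiplication by $e^{-\lambda t}$, the kernel of Eq.~\eqref{eq:ren} is a probability density with an exponential tail. The key renewal theorem \cite{feller} then shows that $e^{-\lambda t}Z_r$ tends to a positive constant. Since $\tilde Z_0$ is analytic for $s>\Lambda(p)$ and $\partial_s\tilde Z_0<0$, the root $\lambda(\bm p)$ is analytic for all real $\bm p$. For such an everywhere finite and differentiable $\lambda$, the G\"artner--Ellis theorem \cite{dz} gives a large-deviation principle for $\bm v=\bm x/t$, with speed $t$ and rate function
\begin{equation}
I(\bm v)=\sup_{\bm p}\,[\bm p\cdot\bm v-\lambda(\bm p)].
\end{equation}
The displacement is the sum of an isotropic Brownian motion of diffusivity $D_{\min}$ and an independent process. Thus $\lambda-D_{\min}p^2$ is convex, $\lambda$ has a positive definite Hessian, and $I$ is analytic. No dynamical phase transition occurs.

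For small $p$, Eqs.~\eqref{eq:lambda} and \eqref{eq:Mj} give $\lambda\simeq p^2[r(r-\Lr)^{-1}D](\hat{\bm p})$. In the plane the bracket equals $\bar D+r\Delta D\cos(2\theta_0)/[2(r+4D_\theta)]$, the effective diffusivity of Ref.~\cite{chaki}. For large $p$ we use $\Lambda(p)-r<\lambda\le D_{\max}p^2$. A trial function concentrated at the maximum of $D$ shows that $\Lambda(p)/p^2\to D_{\max}$, so
\begin{equation}
I(\bm v)=[1+o(1)]\,\frac{v^2}{4D_{\max}},\qquad v\to\infty,
\end{equation}
uniformly in direction. The anisotropic Gaussian therefore describes only the centre of the distribution. It underestimates the far tails, which are isotropic to leading order.

\section{First passage}\label{sec:fp}

We now let the particle be absorbed when its centre reaches a target. Let $\tau_0$ be the first-passage time without resetting. The probability of arriving before the first reset is $f=\langle e^{-r\tau_0}\rangle$, a function of the initial orientation. The first three subsections concern the wall $\bm e\cdot\bm x=L$. Under orientational resetting alone the mean time to reach it is infinite, because $A(t)\le D_{\max}t$, so we consider the other two schemes.

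\subsection{Wall, complete resetting}

By Eq.~\eqref{eq:eig}, the quantity $e^{-rt+\kappa_nx(t)}\phi_n(\bm u(t))$ is a martingale of the free motion, bounded up to $\tau_0$. Stopping it at $\tau_0$ gives
\begin{equation}\label{eq:mart}
\big\langle e^{-r\tau_0}\phi_n(\bm u(\tau_0))\big\rangle=e^{-\kappa_nL}\phi_n(\bm u_0).
\end{equation}
We multiply by $\ov{D\phi_n}$ and sum over $n$ to obtain $f$. Successive attempts are independent and each lasts $(1-f)/r$ on average, which gives the usual restart formula \cite{reuveni} in the explicit form
\begin{equation}\label{eq:Tc}
T_{\rm c}(r|\bm u_0)=\frac{1-f(\bm u_0)}{rf(\bm u_0)},\qquad f(\bm u_0)=\sum_nc_n(\bm u_0)e^{-\kappa_nL}.
\end{equation}

To compare with the sphere, average $f$ with the weight $D/\bar D$. By Eqs.~\eqref{eq:pos} and \eqref{eq:sum}, the numbers $\beta_n=\ov{Dc_n}/\bar D=rw_n/(\bar D\kappa_n^2)$ are probabilities with $\sum_n\beta_n\kappa_n^2=r/\bar D$. The function $e^{-L\sqrt y}$ is strictly convex, and at least two values of $\kappa_n$ carry weight. Jensen's inequality gives
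\begin{equation}
\max_{\bm u_0}f\ \ge\ \frac{\ov{Df}}{\bar D}=\sum_n\beta_ne^{-\kappa_nL}\ >\ e^{-L\sqrt{r/\bar D}}.
\end{equation}
With Eq.~\eqref{eq:Tc}, this proves the first inequality in Eq.~\eqref{eq:main}.

\subsection{Wall, translational resetting}

The attempts are now correlated, since each inherits the final orientation of the previous one. We introduce the operator
\begin{equation}
(\Kr g)(\bm u_0)=\Big\langle\int_0^{\tau_0}dt\,e^{-rt}g(\bm u(t))\Big\rangle.
\end{equation}
The mean duration of an attempt is $\Kr1=(1-f)/r$, and $r\Kr$ propagates the orientation through a failed attempt. Dynkin's formula and Eq.~\eqref{eq:mart} give $\kappa_n^2\Kr(D\phi_n)=\Kr(r-\Lr)\phi_n=(1-e^{-\kappa_nL})\phi_n$. Expanding $g=\sum_n\ov{g\phi_n}\,D\phi_n$ and summing over attempts, we find the exact solution
\begin{equation}\label{eq:Ttr}
T_{\rm tr}=\sum_{j\ge0}(r\Kr)^j\Kr1=\Kr(1-r\Kr)^{-1}1,\qquad
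\Kr g=\sum_n\frac{1-e^{-\kappa_nL}}{\kappa_n^2}\,\ov{g\phi_n}\;\phi_n.
\end{equation}
The series converges geometrically, because $r\Kr$ has a nonnegative kernel and $r\Kr1\le1-\min f<1$.

The second formula shows that $\Kr$ is symmetric and positive with respect to the \emph{uniform} average. Its spectrum thus lies in $[0,1/r)$. The average $\ov{T_{\rm tr}}$ is the integral of the convex function $y/(1-ry)$ against the spectral measure of $\Kr$ in the state $1$. This is a probability measure with mean $\ov{\Kr1}=(1-\ov f)/r$, so
\begin{equation}\label{eq:step1}
\ov{T_{\rm tr}}\ \ge\ \frac{1-\ov f}{r\ov f},\qquad\ov f=\sum_nw_ne^{-\kappa_nL}.
\end{equation}
The right-hand side is the search time when a new uniform orientation is drawn at each reset. Orientational memory can therefore only slow the search.

Next, the definition of $\gamma$ in Eq.~\eqref{eq:sphere} means that $e^{-z}\le1/(1+\gamma z^2)$ for all $z\ge0$. The function $y/(y+\gamma L^2)$ is strictly concave, and $\kappa_n^{-2}$ has mean $\bar D/r$ under the weights $w_n$. Therefore
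\begin{equation}\label{eq:step2}
\ov f\ \le\ \sum_nw_n\frac{\kappa_n^{-2}}{\kappa_n^{-2}+\gamma L^2}\ <\ \frac{\bar D}{\bar D+r\gamma L^2}.
\end{equation}
Equations~\eqref{eq:step1} and \eqref{eq:step2} give $\ov{T_{\rm tr}}>\gamma L^2/\bar D$ for every $r$. This is the second inequality in Eq.~\eqref{eq:main}.

A simple formula holds when success is rare, and its derivation applies to any target. Let $N=1+rT_{\rm tr}$ be the mean number of attempts, as a function of the initial orientation. Let $Q$ propagate the orientation from one reset to the next in the absence of the target. Then $B=Q-r\Kr$ has a nonnegative kernel with $B1=f$, and $N=1+r\Kr N$ becomes
\begin{equation}
(1-Q)N=1-BN.
\end{equation}
Averaging gives $\ov{BN}=1$, so that $\ov f\min N\le1\le\ov f\max N$. In particular, $|1-BN|\le2\max f\max N$. Rotational diffusion mixes exponentially fast, so $(1-Q)^{-1}$ is bounded in the maximum norm on functions of zero mean. Hence $\max N-\min N\le C\max f\max N$, with $C$ independent of the target. At fixed $r$, and uniformly in the initial orientation, we conclude that
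\begin{equation}\label{eq:rare}
T_{\rm tr}=\frac{1+O(\max f)}{r\ov f}\qquad\text{as }\max f\to0.
\end{equation}

For a distant wall this gives $T_{\rm tr}\simeq e^{\kappa_0L}/(rw_0)$, which by Eq.~\eqref{eq:k0} is exponentially \emph{smaller} than $T_{\rm sph}(r)$. Asymmetry thus helps when the rate is too high for the distance. The advantage is lost once the sphere is allowed to tune its rate.

\subsection{Wall, arbitrary resetting schedules}

For planar particles and for bodies of revolution, the disadvantage is not specific to Poissonian resetting. Let the initial orientation be uniform. Let the position be reset at arbitrary times, deterministic or random, that do not accumulate and are independent of the particle. Given the schedule and the orientational path, the survival probability is
\begin{equation}
\mathcal S(t)=\prod_iS(A_i(t)),\qquad S(A)={\rm erf}\big(L/\sqrt{4A}\big).
\end{equation}
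Here $A_i(t)$ is the increase of $A$ during the $i$th interval between resets, up to time $t$. Thus $\mathcal S(t)$ is a decreasing functional of the path $D(t')=D(\bm u(t'))$.

For these particles $D(t)$ is itself a stationary, reversible, one-dimensional diffusion. Two copies started at different values stay ordered if they are merged on meeting. Applied to the time-reversed path, this shows that $\langle\mathcal S(t)\,|\,D(t)=y\rangle$ is strictly decreasing in $y$. Hence $\langle D(t)\mathcal S(t)\rangle<\bar D\langle\mathcal S(t)\rangle$. Suppose that the mean search time $\ov{T_{\rm tr}}$ is finite, and write $A_i=A_i(\infty)$. Integration over $t$ gives
\begin{equation}
\bar D\,\ov{T_{\rm tr}}>\Big\langle\sum_i\prod_{j<i}S(A_j)\int_0^{A_i}S(A)\,dA\Big\rangle
\ge\gamma_*L^2\Big\langle\sum_i\prod_{j<i}S(A_j)\,[1-S(A_i)]\Big\rangle,
\end{equation}
where $\gamma_*L^2=\min_{A>0}\int_0^AS(A')\,dA'/[1-S(A)]$. The last average is the probability of eventual absorption, which equals one. This final step is the standard argument for the optimality of periodic restart \cite{luby,pal}. We obtain
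\begin{equation}\label{eq:any}
\ov{T_{\rm tr}}>\gamma_*L^2/\bar D .
\end{equation}
The right-hand side, with $\gamma_*\approx1.34$, is the search time of the sphere under optimal periodic resetting \cite{bhat}. No schedule that ignores the orientation lets the anisotropic particle reach it.

The same ordering of paths shows that $f(\bm u_0)$ increases with $D(\bm u_0)$. Under complete resetting, these particles should therefore be reset with a direction of fastest diffusion normal to the wall.

\subsection{Small target}

Finally, we return to Poissonian resetting and general shapes. The target is a disc or ball of radius $a\to0$ centred at a fixed point $\bm x_T\neq0$. Let $h(\bm x,R)$ be the average of $P_{\rm c}(R^{\rm T}(\bm y-\bm x))/r$ over points $\bm y$ on the target surface. Outside the target, $h$ is a bounded solution of the backward equation with killing rate $r$. Stopping the associated martingale gives
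\begin{equation}\label{eq:h}
h(0,R(0))=\big\langle e^{-r\tau_0}h(\bm x(\tau_0),R(\tau_0))\big\rangle .
\end{equation}
For $R(0)=1$ the left-hand side tends to $P_{\rm c}(\bm x_T)/r$. It remains to evaluate $h$ on the target surface.

Equations~\eqref{eq:Pk} and \eqref{eq:Mj} give $\hat P_{\rm c}(\bm k)/r=1/(r+\bm k\cdot\mathbb D\bm k)+O(k^{-4})$ at large $k$. The remainder is integrable for $d\le3$. Up to a bounded continuous function, $P_{\rm c}/r$ is therefore the Green function of a particle with frozen orientation.

In the plane this Green function is $K_0(\sqrt{r\,\bm x\cdot\mathbb D^{-1}\bm x})/(2\pi D_H)$. The mean of $\ln|\bm x-\bm y|$ over the circle is $\ln a$ for any $\bm x$ on it, so $h=\ln(|\bm x_T|/a)/(2\pi D_H)+O(1)$.

In space, setting $r=0$ changes the frozen Green function by a bounded amount. At a point $\bm z$ measured from the target centre, with $|\bm z|\le a$, its surface average is then
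\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\,\frac{\sin ka}{ka}\,\frac{\cos(\bm k\cdot\bm z)}{k^2D(\hat{\bm k})}=\frac{1}{4\pi aD_H}.
\end{equation}
Here we used $\int_0^\infty dk\,\sin(ka)\cos(kb)/k=\pi/2$ for $|b|<a$.

In both dimensions $h=1/(\mathcal C_dD_H)+O(1)$ uniformly over the surface and over orientations, with $\mathcal C_2=2\pi/\ln(|\bm x_T|/a)$ and $\mathcal C_3=4\pi a$. Equation~\eqref{eq:h} then gives $rf=[1+o(1)]\,\mathcal C_dD_HP_{\rm c}(\bm x_T)$. The restart formula and Eq.~\eqref{eq:rare} yield
\begin{equation}\label{eq:small}
T_{\rm c}=\frac{1+o(1)}{\mathcal C_dD_H\,P_{\rm c}(\bm x_T)},\qquad
T_{\rm tr}=\frac{1+o(1)}{\mathcal C_dD_H\,P_{\rm tr}(\bm x_T)},
\end{equation}
with the densities given by Eqs.~\eqref{eq:Pc} and \eqref{eq:Ptr}.

Capture is thus governed by the harmonic mean $D_H$, while long-time transport is governed by $\bar D$. Moreover, Eq.~\eqref{eq:Ptr} implies $P_{\rm tr}(\bm x_T)\le\max_\kappa G_0(\kappa,|\bm x_T|)$, which is the largest density a sphere can produce at the target by tuning its rate. To leading order in $a$, translational resetting at any fixed rate is slower than the optimally reset sphere by a factor of at least $\bar D/D_H>1$.

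\section{Discussion}\label{sec:disc}

One eigenvalue problem, Eq.~\eqref{eq:eig}, determines the steady states, the large deviations and the search times of an anisotropic particle under resetting. It replaces the first-order marginal density of Ref.~\cite{chaki} by the exact density in two and three dimensions. It also shows that resetting the position alone does not reduce the particle to a sphere. Resetting keeps sampling the short-time motion, and the asymmetry remains visible in the cusp, the kurtosis and the tail. Equations~\eqref{eq:cusp} and \eqref{eq:kurt} could be tested by position tracking alone.

For the search of a wall, the value of asymmetry depends on control of the orientation. With that control, some reset orientation always beats the sphere. Without it, the optimally reset sphere is always faster, even though the anisotropic steady state reaches further.

Our results assume instantaneous resets and a target that acts on the particle centre. Equation~\eqref{eq:small} is a leading-order result, and Eq.~\eqref{eq:any} has not been proved for triaxial bodies. We have also excluded the hydrodynamic coupling between translation and rotation of screw-like particles. That coupling adds a term linear in $k$ to Eq.~\eqref{eq:FK}, and it would be interesting to know whether the inequalities \eqref{eq:main} survive it.

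\end{document}
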